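\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}
\title{Global solutions of the non-linear Schr\"odinger equation in phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schr\"odinger equation in phase space, with a Moyal-product Hamiltonian and a
local self-interaction, is analyzed for anharmonic polynomial traps. We derive a
dispersive estimate for its propagator that holds over many classical periods. With
this estimate, the repulsive equation is shown to have a unique global solution for
every initial state of finite energy, in one and two space dimensions and, for
sufficiently steep traps, in three. The perturbation series of the amplitude and of the
Wigner function are shown to converge for small coupling. We also find that the problem
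is ill-posed when the trap is too shallow. In two dimensions the two results meet, for
every power of the interaction, and so determine the threshold. In three dimensions a
range of traps remains undecided.
\end{abstract}

\section{Introduction}

Since the work of Wigner and Moyal, quantum mechanics can be written on the same
manifold $\Gamma=\mathbb R^{2d}$ as kinetic theory. In the symplectic
representation of the Galilei group~\cite{Oliveira}, a state is an amplitude
$\psi(q,p)$, and its Wigner function is $f_W=\psi\ast\psi^\dagger$. Position and
momentum act by the star product,
\[
\widehat Q_j=q_j\ast=q_j+\tfrac i2\partial_{p_j},\qquad
\widehat P_j=p_j\ast=p_j-\tfrac i2\partial_{q_j},
\]
in units with $\hbar=2m=1$. The linear theory is well understood~\cite{Dias}.
Fernandes, Khanna, Martins, Santana and Vianna~\cite{source} added a local
interaction, and obtained the case $\sigma=1$ of
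\begin{equation}
i\partial_t\psi=\widehat H\psi+\lambda|\psi|^{2\sigma}\psi,\qquad
\widehat H=\widehat P^2+V(\widehat Q),\qquad \sigma=1,2,\dots \label{nls}
\end{equation}
They solved this equation formally, to first order in $\lambda$, for $d=1$ and $V=0$.
Stationary one-dimensional solutions, again without a potential, were later studied
by Martins et al.~\cite{Martins}.

As far as we know, the Cauchy problem in a trap has been treated only for the
harmonic oscillator. There $\widehat H$ is, after a dilation, the twisted Laplacian,
and the propagator is explicit. Ratnakumar and Sohani~\cite{RS} proved well-posedness
for $\sigma(d-1)<1$, and Sohani~\cite{Sohani} treated the critical case. These ranges
exclude the cubic equation in three dimensions. For steeper traps, the
configuration-space estimates of Yajima and Zhang~\cite{YZ} and Mizutani~\cite{Miz}
control the propagator during a fraction of one classical period. We shall see that
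three dimensions call for much longer times.

Here we consider the traps
\begin{equation}
V(q)=\sum_{j=1}^d c_jq_j^{k_j}+W(q),\qquad c_j>0,\quad k_j\ge2\text{ even}. \label{trap}
\end{equation}
A monomial $q^\beta$ is given the weight $\sum_j\beta_j/k_j$. The term $W$ is any real
polynomial whose largest weight $\mu_W$ is less than $1$, with $\mu_0=0$. It need not
be separable. We set
\[
\kappa=\sum_{j=1}^d\frac1{k_j},\qquad D=d+2\kappa .
\]
The number $D$, rather than $d$ or $2d$, acts as the dimension of the problem. Let
$\Hs^1$ be the energy space, that is, the form domain of $\widehat H$. Our results are
the following.

\begin{itemize}
\item[(i)] Let all $k_j\ge4$, and assume one of the conditions
\begin{equation}
\begin{array}{ll}
d=1; &\\
d=2, & \sigma\kappa+\mu_W<1;\\
d=3, & \sigma=1,\quad \kappa+\max(\mu_W,\tfrac13)<\tfrac12 .
\end{array}\label{hyp}
\end{equation}
For every $\psi_0\in\Hs^1$ and real $\lambda$, Eq.~(\ref{nls}) has a local solution,
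unique in $C_t\Hs^1\cap L^{2\sigma}_tL^\infty(\Gamma)$. It is locally Lipschitz in
$\psi_0$ and conserves the norm and the energy. It is global if $\lambda\ge0$, and for
every $\lambda$ if $d=\sigma=1$.

\item[(ii)] Under the same conditions there is $c>0$ such that, for every $T\ge1$, the
power series in $\lambda$ of $\psi$ and of $f_W$ converge on $[0,T]$ whenever
$|\lambda|\,T\,\|\psi_0\|_{\Hs^1}^{2\sigma}\le c$.

\item[(iii)] Let $d$ be arbitrary, $\lambda\ne0$ and $\sigma(D-2)>2$. Then there are
smooth solutions $\psi^n$ and times $t_n\to0$ with $\|\psi^n(0)\|_{\Hs^1}\to0$ and
$\|\psi^n(t_n)\|_{\Hs^1}\to\infty$.
\end{itemize}

For $d=2$ and $W=0$, (i) holds when $\sigma\kappa<1$ and (iii) holds when
$\sigma\kappa>1$, so the threshold is exact. For the cubic equation with $d=3$ and
$W=0$, (i) holds when $\kappa<1/6$ and (iii) holds when $\kappa>1/2$.

The main tool is a bound on the phase-space kernel of the propagator, valid for a
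number of periods that grows as a power of the energy. It is an operator version of van
der Corput's second-derivative test. Exponential sums of this type were used for the
quantum bouncing ball by Ivanovici~\cite{Iv}. The summation over energy-dependent time
intervals follows Burq, G\'erard and Tzvetkov~\cite{BGT}, and the proof of (iii) adapts
the method of Christ, Colliander and Tao~\cite{CCT}.

We proceed in the following order. Section 2 sets up the function spaces. Section 3
derives the bound for one oscillator, and Section 4 turns it into a space-time estimate
on $\Gamma$. Section 5 proves (i) and (ii), and Section 6 proves (iii). Section 7
summarizes what remains open.

\section{Hilbert space and energy scale}

The Weyl correspondence associates with $\psi\in L^2(\Gamma)$ a Hilbert--Schmidt
operator $K$ on $L^2(\mathbb R^d)$, with $\|\psi\|_2^2=(2\pi)^d\|K\|_{HS}^2$. For
$z=(q,p)$ let $(\Pi_zf)(x)=e^{2ip\cdot(x-q)}f(2q-x)$. Then~\cite{Royer}
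\begin{equation}
\psi(z)=2^d\tr(K\Pi_z),\qquad K=\pi^{-d}\int\psi(z)\Pi_z\,dz . \label{weyl}
\end{equation}
For an operator $B$ on $L^2(\mathbb R^d)$, we write $\widehat B\psi$ for the symbol of
$BK$. In particular $\widehat H$ corresponds to $H=-\Delta+V$.

Define the shifts $(S_wf)(x)=e^{iw_p\cdot x}f(x-w_q)$. The product $\Pi_{z'}\Pi_z$ is
$S_{2(z'-z)}$ times a phase. Hence Eq.~(\ref{weyl}) gives, for $B$ of finite rank,
\begin{equation}
\|\widehat B\|_{L^1\to L^\infty}\le C\sup_w|\tr(S_wB)|,\qquad
\|\widehat B\|_{L^2\to L^\infty}\le C\|B\|_{HS}. \label{kernel}
\end{equation}

We use two known facts about the oscillator $h=-\partial_x^2+x^k$, with $k$ even. Let
$A(E)=A(1)E^{1/2+1/k}$ be the area of $\{\xi^2+x^k\le E\}$, so that $A'(E)$ is the
classical period. First, the eigenvalues obey the Bohr--Sommerfeld rule~\cite{Tit,HR}
\begin{equation}
A(\Lambda_n)=2\pi(n+\tfrac12)+O(1/n). \label{BS}
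\end{equation}
Second, $h$ is globally elliptic~\cite{YZ,NR}. For integers $a,b,s\ge0$,
\begin{equation}
\begin{gathered}
\|x^a\partial^bf\|_2\le C\|h^{a/k+b/2}f\|_2,\\
\|h^{s/2}f\|_2\simeq\|f\|_2+\|\partial^sf\|_2+\|x^{sk/2}f\|_2 .
\end{gathered}\label{ell}
\end{equation}
A coefficient in front of $x^k$ can be removed by a dilation, and only changes
constants.

Put $h_j=-\partial_j^2+c_jx_j^{k_j}$ and $H_0=\sum_jh_j$. For real $s$, define $\Hs^s$
by the norm $\|\psi\|_{\Hs^s}=\|\widehat H_0^{s/2}\psi\|_2$. Inequalities for
operators on $L^2(\mathbb R^d)$ pass to $\Gamma$ by applying them to the columns of
$K$.

Give $\partial_j$ the weight $1/2$. The $h_j$ commute, so by Eq.~(\ref{ell}) a
polynomial differential operator of weight at most $r$ maps $\Hs^{2r}$ to $L^2$. Apply
this to $H_0^lW$, of weight at most $l+\mu_W$, for $l=0,1,\dots$. Duality and
interpolation then give
\begin{equation}
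\|\widehat W\psi\|_{\Hs^{s-2\mu_W}}\le C\|\psi\|_{\Hs^s},\qquad s\in\mathbb R. \label{W}
\end{equation}
Since $\mu_W<1$, the operator $H^l-H_0^l$ has weight less than $l$. Therefore
$\|(\widehat H+C)^{s/2}\psi\|_2\simeq\|\psi\|_{\Hs^s}$ for a large constant $C$, when
$s=1$ or $s$ is a positive even integer. On these spaces $e^{-it\widehat H}$ is bounded
uniformly in $t$.

For $N=1,2,4,\dots$ let $\psi_N$ be the spectral part of $\psi$ with
$N^2\le\widehat H_0<4N^2$. The lower limit is dropped for $N=1$. By Eq.~(\ref{BS}),
$H_0$ has $O(N^D)$ eigenvalues below $4N^2$. Then Eq.~(\ref{kernel}) and H\"older's
inequality give
\begin{equation}
\|\psi_N\|_r\le CN^{D(1/2-1/r)}\|\psi_N\|_2,\qquad 2\le r\le\infty . \label{bern}
\end{equation}
Summing over $N$, we find $\Hs^s\subset L^\infty$ for $s>D/2$. In the same way, if
$\sigma(D-2)<2$,
\begin{equation}
\|\psi\|_{2\sigma+2}^{2\sigma+2}\le
C\|\psi\|_{\Hs^1}^{\sigma D}\|\psi\|_2^{2\sigma+2-\sigma D}. \label{GN}
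\end{equation}

Next consider the product
$\mathcal N(f_0,\dots,f_{2\sigma})=f_0\bar f_1f_2\cdots\bar f_{2\sigma-1}f_{2\sigma}$.
It commutes with multiplication of all its arguments by a common phase. We also have
\[
\widehat Q_j=e^{2iq\cdot p}\,\tfrac i2\partial_{p_j}\,e^{-2iq\cdot p},\qquad
\widehat P_j=-e^{-2iq\cdot p}\,\tfrac i2\partial_{q_j}\,e^{2iq\cdot p}.
\]
By Eq.~(\ref{ell}), for integer $s$ the $\Hs^s$ norm involves only pure powers of these
operators. Each power can therefore be estimated by Moser's inequality in a single
variable,
\[
\|\partial^r(f_0\cdots f_{2\sigma})\|_2\le
C\sum_l\|\partial^rf_l\|_2\prod_{l'\ne l}\|f_{l'}\|_\infty .
\]
We conclude that
\begin{equation}
\|\mathcal N(f_0,\dots,f_{2\sigma})\|_{\Hs^s}\le
C\sum_l\|f_l\|_{\Hs^s}\prod_{l'\ne l}\|f_{l'}\|_\infty,\qquad s=0,1,2,\dots
\label{moser}
\end{equation}
Thus the non-linear problem reduces to controlling the supremum of $\psi$ on $\Gamma$.

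\section{Propagator of the anharmonic oscillator}

Let $h=-\partial_x^2+x^k$ with $k\ge4$ even, and fix $\phi\in C_c^\infty(\mathbb R)$.
In this section we show that, for every $\epsilon>0$, $N\ge1$ and bounded $t\neq0$,
\begin{equation}
\sup_w\big|\tr\big(S_we^{-ith}\phi(h/N^2)\big)\big|\le
C_\epsilon N^\epsilon\big(N^{2/k}\rho_N(t)+N|t|^{1/2}\big), \label{disp}
\end{equation}
where $\rho_N(t)=\min(N,|t|^{-1/2})$. The classical period at energy $N^2$ is of order
$N^{2/k-1}$, so this bound covers about $N^{1-2/k}$ periods.

The rank of $\phi(h/N^2)$ is $O(N^{1+2/k})$. It is therefore enough to prove
Eq.~(\ref{disp}) with $|t|^{-1/2}$ in place of $\rho_N$. Up to an operator of bounded
rank and norm, $\phi(h/N^2)$ is a sum of $O(\log 2N)$ terms $\chi(h/N'^2)$. Here
$N'\le CN$ is large, and $\chi$ ranges over a bounded subset of
$C_c^\infty(\tfrac12,2)$. The desired bound increases with $N$, so we treat one term
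and rename $N'$ as $N$.

The dilation $x\to N^{2/k}x$ turns $h$ into $N^2h_\eta$, where
\[
h_\eta=-\eta^2\partial_x^2+x^k,\qquad \eta=N^{-1-2/k}.
\]
Put $\tau=N^{1-2/k}t$ and $U(\tau)=e^{-i\tau h_\eta/\eta}$. In the rest of this section
$(S_wf)(x)=e^{iw_px/\eta}f(x-w_q)$. We must show that
\begin{equation}
|\tr(S_wU(\tau)\chi(h_\eta))|\le C_\epsilon\eta^{-1/2-\epsilon}(\tau^{-1/2}+\tau^{1/2})
\label{goal}
\end{equation}
for $0<\tau\le C\eta^{-(k-2)/(k+2)}$. Negative times follow by taking adjoints.

Write $z=(x,\xi)$ and $E(z)=\xi^2+x^k$, and let $\Phi_u$ be the Hamiltonian flow of
$E$. Let $\varphi_z$ be the normalized Gaussian of width $\eta^{1/2}$ centered at $z$.
We call a quantity negligible if it is $O(\eta^l)$ for all $l$. We use three standard
semiclassical facts, none of which involves long times.
\begin{itemize}
\item[(a)] Normalized eigenfunctions of $h_\eta$ with eigenvalue at most $2$ have
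negligible $L^2$ norm on $|x|\ge2$ (Agmon estimates~\cite{Zw}).
\item[(b)] There is $\tau_0>0$ such that the kernel of $U(u)\chi(h_\eta)$ is bounded by
$C(\eta|u|)^{-1/2}$ for $0<|u|\le\tau_0$~\cite{YZ,Miz,Zw}.
\item[(c)] For bounded $u$ and $z$, and fixed $\epsilon>0$, the amplitude
$\langle\varphi_{z'},U(u)\varphi_z\rangle$ is uniformly negligible when
$|z'-\Phi_uz|\ge\eta^{1/2-\epsilon}$~\cite{CR}.
\end{itemize}

If $B(x,x')$ is the kernel of $B$, then
$\tr(S_wB)=\int e^{iw_px/\eta}B(x-w_q,x)\,dx$. For $B=U(\tau)\chi(h_\eta)$ the region
$|x|\ge2$ is negligible by (a). Hence (b) proves Eq.~(\ref{goal}) for $\tau\le\tau_0$.

Now let $\tau\ge\tau_0$. The idea is to cut the spectrum into narrow windows and to
remove, in each window, a whole number of periods. Set
\[
\Delta=(\eta/\tau)^{1/2},\qquad\delta=(\eta\tau)^{1/2}.
\]
Then $\Delta\delta=\eta$, $\tau\Delta=\delta$ and
$\Delta\lesssim\eta^{1/2}\lesssim\delta\lesssim\eta^{2/(k+2)}$. Write
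$\chi=\sum_I\chi_I$, where $\chi_I$ is supported within $\Delta$ of $E_I=I\Delta$ and
$|\chi_I^{(l)}|\le C_l\Delta^{-l}$. For each window write
\[
\tau=\ell_IA'(E_I)+u_I,\qquad 0\le u_I<A'(E_I),
\]
with an integer $0\le\ell_I\le C\tau$.

By Eq.~(\ref{BS}), the eigenvalues of $h_\eta$ in $(\tfrac12,2)$ satisfy
$A(E_n)=2\pi\eta(n+\frac12)+O(\eta^2)$. Therefore
$(-1)^{\ell_I}e^{i\ell_IA(E_n)/\eta}=1+O(\tau\eta)$. Inserting this factor in the
spectral decomposition gives
\begin{equation}
U(\tau)\chi(h_\eta)=\sum_I\omega_IU(u_I)\,b_I(h_\eta)+\mathcal R, \label{alias}
\end{equation}
where $|\omega_I|=1$ and
\[
b_I(E)=\chi_I(E)\exp\Big(\frac{i\ell_I}{\eta}\big[A(E)-A(E_I)-A'(E_I)(E-E_I)\big]\Big).
\]
There are $O(1/\eta)$ eigenvalues, so $\mathcal R$ has trace norm $O(\tau)$. This is
$O(\eta^{-1/2}\tau^{1/2})$, as required. All the times $u_I$ in Eq.~(\ref{alias}) are
bounded.

On the window, the first derivative of the exponent in $b_I$ is
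$O(\tau\Delta/\eta)=O(\Delta^{-1})$. Its higher derivatives are
$O(\tau/\eta)=O(\Delta^{-2})$. Hence $|b_I^{(l)}|\le C_l\Delta^{-l}$, and Fourier
inversion gives
\begin{equation}
b_I(h_\eta)=\int g_I(u)U(u)\,du,\qquad
|g_I(u)|\le C_l\,\delta^{-1}(1+|u|/\delta)^{-l}. \label{g}
\end{equation}

We compute each trace with coherent states. Since $S_w^\dagger\varphi_z$ is
$\varphi_{z-w}$ times a phase,
\begin{equation}
|\tr(S_wU(u_I)b_I(h_\eta))|\le\frac1{2\pi\eta}
\int|\langle\varphi_{z-w},U(u_I)b_I(h_\eta)\varphi_z\rangle|\,dz. \label{coh}
\end{equation}
Let $L=\eta^{-\epsilon}$, with $\epsilon$ so small that $L\delta\to0$. Expanding the
polynomial $E$ about $z$ shows that
\[
\|(h_\eta-E(z))^l\varphi_z\|_2\le C_l\,\eta^{l/2}(1+E(z))^{l(1-1/k)}.
\]
When $|E(z)-E_I|>L\eta^{1/2}$, the norm $\|b_I(h_\eta)\varphi_z\|_2$ is at most a
constant times this bound times $|E(z)-E_I|^{-l}$. So that region makes a negligible
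contribution to Eq.~(\ref{coh}).

For the remaining $z$, insert Eq.~(\ref{g}). By (c) and the decay of $g_I$, we need
only keep the times $u$ with
\[
|u|\le L\delta,\qquad|\Phi_{u_I+u}z-z+w|\le L\eta^{1/2}.
\]
The speed of the flow is bounded below, and $L\delta$ is small. Hence these times form
a set of measure $O(L\eta^{1/2})$. The set is empty unless
\begin{equation}
|\Phi_{u_I}z-z+w|\le CL\delta . \label{res}
\end{equation}
Up to a negligible error, the integrand of Eq.~(\ref{coh}) is therefore
$O(L\eta^{1/2}/\delta)$ where Eq.~(\ref{res}) holds, and zero elsewhere.

To measure this region, let $(x(\theta),\xi(\theta))$ be the orbit of energy $1$,
parametrized by time modulo $A'(1)$. Use the coordinates
$z(E,\theta)=(E^{1/k}x(\theta),E^{1/2}\xi(\theta))$. With $\nu=\frac12-\frac1k>0$, we
have
\[
\Phi_\tau z(E,\theta)=z(E,\theta+\tau E^\nu),\qquad dz=E^{-\nu}dE\,d\theta .
\]
Define
\[
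G(E,\theta)=z(E,\theta+\tau E^\nu)-z(E,\theta)+w .
\]
The maps $\Phi_{u_I}$ are uniformly Lipschitz on bounded sets, and
$\Phi_{u_I}=\Phi_\tau$ on the orbit of energy $E_I$. So Eq.~(\ref{res}), together with
$|E-E_I|\le L\eta^{1/2}$, implies $|G(E_I,\theta)|\le CL\delta$. Up to a negligible
error, Eq.~(\ref{coh}) is thus at most
\[
\frac C\eta\cdot\frac{L\eta^{1/2}}\delta\cdot L\eta^{1/2}\,|\Theta_I|
=\frac{CL^2}\eta\,\Delta\,|\Theta_I|,\qquad
\Theta_I=\{\theta:|G(E_I,\theta)|\le CL\delta\}.
\]
Since $|\partial_EG|\le C\tau$ and $\tau\Delta=\delta$, the sum over the windows is
bounded by an area:
\begin{equation}
\sum_I\Delta|\Theta_I|\le\Sigma(C'L\delta),\qquad
\Sigma(\beta)=\big|\{(E,\theta):\tfrac14\le E\le4,\ |G|\le\beta\}\big|. \label{area}
\end{equation}

It remains to show that $\Sigma(\beta)\le C\beta$, uniformly in $w$ and in
$\tau\ge\tau_0$. This is where the anharmonicity, $\nu\neq0$, enters. With
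$\theta'=\theta+\tau E^\nu$,
\begin{align*}
\partial_\theta G&=\partial_\theta z(E,\theta')-\partial_\theta z(E,\theta),\\
\partial_EG&=\partial_Ez(E,\theta')-\partial_Ez(E,\theta)
+\nu\tau E^{\nu-1}\partial_\theta z(E,\theta').
\end{align*}
Here $\partial_\theta z=E^{-\nu}X(z)$, where $X(x,\xi)=(2\xi,-kx^{k-1})$. The field $X$
is injective and does not vanish for $E\ge\frac14$.

For $\tau$ larger than some $\tau_1$, we have $|\partial_EG|\ge c\tau$ and
$|\partial_E^2G|\le C\tau^2$. Fix $\theta$ and cut $[\frac14,4]$ into $O(\tau)$
intervals of length at most $c'/\tau$, with $c'$ small. On each interval one component
of $G$ has derivative at least $c\tau/4$ in modulus. Each interval therefore
contributes $O(\beta/\tau)$, and $\Sigma(\beta)\le C\beta$.

For $\tau_0\le\tau\le\tau_1$, we check that the differential of $G$ never vanishes. If
$\partial_\theta G=0$, the injectivity of $X$ forces $\theta'=\theta$ modulo the period.
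But then $\partial_EG=\nu\tau E^{\nu-1}\partial_\theta z\ne0$. The derivatives of $G$
do not depend on $w$. By compactness, the domain can be covered by a bounded number of
squares, on each of which one partial derivative of one component of $G$ is bounded
away from zero. Fubini's theorem again gives $\Sigma(\beta)\le C\beta$.

The sum in Eq.~(\ref{alias}) therefore contributes
$O(L^3\delta/\eta)=O(\eta^{-1/2-3\epsilon}\tau^{1/2})$ to the trace. As $\epsilon$ is
arbitrary, Eqs.~(\ref{goal}) and (\ref{disp}) are proved.

\section{Linear Schr\"odinger equation in phase space}

Assume the hypotheses of (i). By Eq.~(\ref{hyp}) we can fix a number $\mu\ge\mu_W$ with
\begin{equation}
\max\Big(0,1-\frac2d\Big)<\mu<\min\Big(1,\,1-\frac{\sigma(D-2)}2\Big). \label{mu}
\end{equation}
In particular $\sigma(D-2)<2$. At energy $N^2$ we shall work on time intervals of
length $T_N=N^{-2\mu}$.

Take a real $\phi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,4]$, and put
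$B_N=\prod_j\phi(h_j/N^2)$. Then $\widehat B_N\psi_N=\psi_N$. The trace in
Eq.~(\ref{kernel}) factorizes over the coordinates, so Eq.~(\ref{disp}) gives
\[
\|e^{-it\widehat H_0}\widehat B_N^2\|_{L^1\to L^\infty}\le
C_\epsilon N^\epsilon\mathcal K_N(t),\qquad
\mathcal K_N(t)=\prod_{j=1}^d\big(N^{2/k_j}\rho_N(t)+N|t|^{1/2}\big).
\]
We claim that, for some $\gamma>0$,
\begin{equation}
\frac1{T_N}\int_0^{T_N}\mathcal K_N(t)^\sigma dt\le CN^{2\sigma-\gamma}. \label{mean}
\end{equation}

Expand the product. For $0\le t\le T_N$, the term in which the first summand is chosen
for $j\in J$ is at most
\[
N^{2\kappa_J+(1-\mu)(d-|J|)}\rho_N(t)^{|J|},\qquad\kappa_J=\sum_{j\in J}1/k_j .
\]
The mean of $\rho_N^r$ over $[0,T_N]$ is at most
$C\log(2N)\,(N^{\mu r}+N^{r-2+2\mu})$. So Eq.~(\ref{mean}) follows if, for all $J$,
\begin{align}
\sigma\big[2\kappa_J+|J|+(1-\mu)(d-|J|)\big]-2+2\mu&<2\sigma, \label{c1}\\
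2\kappa_J+\mu|J|+(1-\mu)(d-|J|)&<2. \label{c2}
\end{align}
The bracket in Eq.~(\ref{c1}) is at most $D$, so that inequality follows from
Eq.~(\ref{mu}). We check Eq.~(\ref{c2}) in each dimension.
\begin{itemize}
\item For $d=1$, its left side is $1-\mu$ or $2/k_1+\mu$. Both are less than $2$.
\item For $d=2$, it is $2-2\mu$, $1+2/k_j$ or $2\kappa+2\mu$. These are less than $2$
because $\mu>0$, $k_j\ge4$ and $\mu<1-\sigma\kappa$.
\item For $d=3$, we have $\kappa+\mu<\frac12$, so $2/k_j+\mu<1-\mu$. The left side is
then at most $3(1-\mu)$, which is less than $2$ because $\mu>\frac13$.
\end{itemize}

Since $\mathcal K_N\le CN^D$, Eq.~(\ref{mean}) persists for slightly larger powers. We
can therefore fix $a>2\sigma$, $\epsilon>0$ and $\gamma'>0$ such that
\[
\int_0^{T_N}(N^\epsilon\mathcal K_N)^{a/2}dt\le C\,T_N\,N^{a(1-\gamma')} .
\]
Compose the map $f\mapsto e^{-it\widehat H_0}\widehat B_Nf$ with its adjoint, and use
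Young's inequality $L^{a/2}*L^{a'}\subset L^a$ in time. On any interval of length
$T_N$, this gives
\begin{equation}
\|e^{-it\widehat H_0}\widehat B_Nf\|_{L^a_tL^\infty}\le CT_N^{1/a}N^{1-\gamma'}\|f\|_2 .
\label{short}
\end{equation}

Now restore $W$. If $\psi(t)=e^{-it\widehat H}\psi_0$, then
$i\partial_t\psi_N=\widehat H_0\psi_N+(\widehat W\psi)_N$. By Eq.~(\ref{W}),
\[
\|\psi_N(t)\|_2+T_N\|(\widehat W\psi)_N(t)\|_2\le CN^{-1}\|\psi_0\|_{\Hs^1}.
\]
Duhamel's formula, Minkowski's inequality and Eq.~(\ref{short}) now bound the
$L^a_tL^\infty$ norm of $\psi_N$, on each interval of length $T_N$, by
$CT_N^{1/a}N^{-\gamma'}\|\psi_0\|_{\Hs^1}$. Add the $a$-th powers over the $O(1/T_N)$
intervals that cover $[0,1]$, and then sum over $N$. We obtain the basic estimate
\begin{equation}
\|e^{-it\widehat H}\psi_0\|_{L^a([0,1];L^\infty(\Gamma))}\le C\|\psi_0\|_{\Hs^1},
\qquad a>2\sigma . \label{str}
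\end{equation}

It is instructive to see what a single period would give. For equal exponents $k_j=k$,
one period corresponds to $\mu=\frac12-\frac1k$. In two dimensions Eq.~(\ref{c1}) would
then require $k>4\sigma-2$, instead of $k>2\sigma$. In three dimensions it would fail
for every $k$.

\section{Non-linear Schr\"odinger equation in phase space}

We keep the hypotheses of (i) and consider positive times; negative times are treated
in the same way. Let $F(\psi)=|\psi|^{2\sigma}\psi$. A solution of Eq.~(\ref{nls}) is
understood as a solution of
\begin{equation}
\psi(t)=e^{-it\widehat H}\psi_0-i\lambda\int_0^te^{-i(t-t')\widehat H}F(\psi(t'))\,dt'.
\label{duh}
\end{equation}
For $T>0$ let $X_T=C([0,T];\Hs^1)\cap L^a([0,T];L^\infty)$, with the norm
\[
\|\psi\|_{X_T}=\sup_t\|\psi(t)\|_{\Hs^1}+\max(1,T)^{-1/a}\|\psi\|_{L^a_tL^\infty}.
\]
Applying Eq.~(\ref{str}) on successive unit intervals gives
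$\|e^{-it\widehat H}\psi_0\|_{X_T}\le C\|\psi_0\|_{\Hs^1}$, with $C$ independent of
$T$. By Minkowski's inequality, Eq.~(\ref{moser}) and H\"older's inequality in time,
\begin{equation}
\Big\|\int_0^te^{-i(t-t')\widehat H}\mathcal N(f_0,\dots,f_{2\sigma})\,dt'\Big\|_{X_T}
\le C\max(T^{1-2\sigma/a},T)\prod_l\|f_l\|_{X_T}. \label{multi}
\end{equation}
Thus the right side of Eq.~(\ref{duh}) is a contraction on a ball of $X_T$, for a time
$T$ that depends only on $|\lambda|\|\psi_0\|_{\Hs^1}^{2\sigma}$. This gives a local
solution with Lipschitz dependence on $\psi_0$.

Two solutions in $C_t\Hs^1\cap L^{2\sigma}_tL^\infty$ with the same datum satisfy
\[
\|\psi(t)-\psi'(t)\|_2\le C|\lambda|\int_0^t
\big(\|\psi\|_\infty^{2\sigma}+\|\psi'\|_\infty^{2\sigma}\big)\|\psi-\psi'\|_2\,dt' .
\]
By Gronwall's inequality they coincide.

We turn to the conservation of $\|\psi\|_2$ and of the energy
\[
\mathcal E(\psi)=\langle\psi,\widehat H\psi\rangle
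+\frac\lambda{\sigma+1}\int_\Gamma|\psi|^{2\sigma+2}dz .
\]
First let $\psi_0\in\Hs^s$, with $s>D/2$ even. Since $\Hs^s\subset L^\infty$,
Eq.~(\ref{moser}) gives a local solution in $\Hs^s$, with the bound
\[
\|\psi(t)\|_{\Hs^s}\le C\|\psi_0\|_{\Hs^s}
\exp\Big(C|\lambda|\int_0^t\|\psi\|_\infty^{2\sigma}dt'\Big).
\]
So the solution stays in $\Hs^s$ on its whole interval of existence. For such a
solution both conservation laws follow by differentiation. The energy is continuous on
$\Hs^1$ by Eq.~(\ref{GN}), and the general case follows by approximating $\psi_0$.

If $\lambda\ge0$, the two conserved quantities bound $\|\psi(t)\|_{\Hs^1}$. If
$d=\sigma=1$, then $\sigma D<2$, and Eq.~(\ref{GN}) gives such a bound for $\lambda<0$
as well. The local construction can then be repeated with a fixed time step. This
proves (i).

The perturbation series $\psi=\sum_n\lambda^n\psi^{(n)}$ is defined by
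$\psi^{(0)}=e^{-it\widehat H}\psi_0$ and
\[
\psi^{(n+1)}=-i\sum_{n_0+\dots+n_{2\sigma}=n}\int_0^te^{-i(t-t')\widehat H}
\mathcal N(\psi^{(n_0)},\dots,\psi^{(n_{2\sigma})})\,dt'.
\]
Let $T\ge1$. By Eq.~(\ref{multi}) and induction, $\|\psi^{(n)}\|_{X_T}$ is at most the
$n$-th Taylor coefficient of the solution $y(\lambda)$, analytic at $0$, of
$y=C\|\psi_0\|_{\Hs^1}+CT\lambda y^{2\sigma+1}$. Rescaling $y$ and $\lambda$ removes
the parameters from this equation. Hence
\begin{equation}
\|\psi^{(n)}\|_{X_T}\le C\|\psi_0\|_{\Hs^1}\big(CT\|\psi_0\|_{\Hs^1}^{2\sigma}\big)^n .
\label{series}
\end{equation}
The series therefore converges in $X_T$ in the range stated in (ii), and its sum solves
Eq.~(\ref{duh}).

The Wigner function $f_W=\psi\ast\psi^\dagger$ is the symbol of the positive
trace-class operator $KK^\dagger$. By Eq.~(\ref{weyl}),
$\|\psi\ast\psi'^\dagger\|_\infty\le\pi^{-d}\|\psi\|_2\|\psi'\|_2$. It follows that
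\[
f_W=\sum_{n,n'}\lambda^{n+n'}\,\psi^{(n)}\ast\psi^{(n')\dagger}
\]
converges uniformly on $[0,T]\times\Gamma$, which completes (ii). Moreover, as long as
$\psi$ exists, $f_W$ satisfies in the sense of distributions the kinetic equation
\[
i\partial_tf_W=H\ast f_W-f_W\ast H
+\lambda\big(F(\psi)\ast\psi^\dagger-\psi\ast F(\psi)^\dagger\big).
\]
The collision term is bounded on $\Gamma$ and locally integrable in time, since
$F(\psi)\in L^1_{t,\rm loc}L^2$.

As examples, consider first the cubic equation in $(1+1)$ dimensions. It is globally
solvable for both signs of $\lambda$ in every confining polynomial potential of degree
at least four, including the double well. In $(2+1)$ dimensions, with $V=q_1^k+q_2^k$
and $\lambda\ge0$, global solutions exist for all even $k>2\sigma$. In $(3+1)$
dimensions, the repulsive Gross--Pitaevskii equation of Ref.~\cite{source} is globally
solvable for
\[
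V=q_1^k+q_2^k+q_3^k+W(q),\qquad k\ge20\text{ even},
\]
where $W$ is any real polynomial of degree at most six.

\section{Supercritical traps}

Suppose now that $\sigma(D-2)>2$ and $\lambda\ne0$, for any trap of the form
(\ref{trap}). We show that concentrated states rotate their phase faster than they
disperse.

Fix an even $s>D/2$ and, for large $N$, define
\[
\|f\|_{(N)}=N^{D/2}\big(\|f\|_2+N^{-s}\|f\|_{\Hs^s}\big).
\]
Eq.~(\ref{bern}) gives $\|f\|_\infty\le C\|f\|_{(N)}$. Then Eq.~(\ref{moser}) gives
$\|\mathcal N(f_0,\dots,f_{2\sigma})\|_{(N)}\le C\prod_l\|f_l\|_{(N)}$. The group
$e^{-it\widehat H}$ is bounded in this norm, and all these constants are independent of
$N$. In particular, Eq.~(\ref{nls}) has a unique local solution in $\Hs^s$, which
continues as long as this norm stays bounded.

For $g\in C_c^\infty(\Gamma)$ put
$[g](q,p)=g(Nq,N^{2/k_1}p_1,\dots,N^{2/k_d}p_d)$. Then $\|[g]\|_2=N^{-D/2}\|g\|_2$, and
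\begin{align*}
\widehat P_j[g]&=N\big[-\tfrac i2\partial_{q_j}g+N^{-1-2/k_j}p_jg\big],\\
\widehat Q_j[g]&=N^{2/k_j}\big[\tfrac i2\partial_{p_j}g+N^{-1-2/k_j}q_jg\big].
\end{align*}
Consequently $\|[g]\|_{(N)}\le C$ and $\|\widehat H[g]\|_{(N)}\le CN^2$, uniformly for
$g$ in bounded subsets of $C_c^\infty(\Gamma)$.

Fix $g\ne0$ and $\epsilon>0$. Set
\[
\alpha=\epsilon N^{D/2-1},\qquad g_\tau=g\,e^{-i\lambda\tau|g|^{2\sigma}},\qquad
v(t)=\alpha\,[g_{\alpha^{2\sigma}t}] .
\]
Then $i\partial_tv=\lambda F(v)$ and $\|v(0)\|_{\Hs^1}\le C\epsilon$. Since $|g|$ is
not independent of $q_1$, the norm $\|\partial_{q_1}g_\tau\|_2$ tends to infinity with
$\tau$. Choose $\tau_*>0$ so that $\|\partial_{q_1}g_{\tau_*}\|_2\ge4\epsilon^{-2}$, and
put $t_*=\tau_*\alpha^{-2\sigma}$. The supercritical condition means that
\[
N^2t_*=\tau_*\epsilon^{-2\sigma}N^{2-\sigma(D-2)}\to0\qquad(N\to\infty).
\]

Let $\psi$ be the solution with $\psi(0)=v(0)$, and write $\psi=v+\alpha r$. Then
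$r(0)=0$ and
\[
i\partial_tr=\widehat Hr+\widehat Hv/\alpha
+\lambda\alpha^{2\sigma}\big(F(v/\alpha+r)-F(v/\alpha)\big).
\]
As long as $t\le t_*$ and $\|r\|_{(N)}\le1$, Duhamel's formula gives
\[
\|r(t)\|_{(N)}\le C_*N^2t+C_*\alpha^{2\sigma}\int_0^t\|r\|_{(N)}dt',
\]
with $C_*$ independent of $N$. Gronwall's inequality yields
$\|r(t)\|_{(N)}\le C_*e^{C_*\tau_*}N^2t_*$, which tends to zero. By continuity, for
large $N$ the solution exists up to $t_*$ and this bound holds throughout.

Finally,
\[
\|\widehat P_1(\psi-v)(t_*)\|_2\le C\alpha N^{1-D/2}\|r(t_*)\|_{(N)}\to0,
\]
whereas
\[
\|\widehat P_1v(t_*)\|_2\to\tfrac\epsilon2\|\partial_{q_1}g_{\tau_*}\|_2\ge2/\epsilon .
\]
For large $N$ we thus have $t_*\le\epsilon$, $\|\psi(0)\|_{\Hs^1}\le C\epsilon$ and
$\|\psi(t_*)\|_{\Hs^1}\ge1/\epsilon$. Letting $\epsilon\to0$ proves (iii).

For example, the problem is ill-posed in the energy space for $V=q_1^k+q_2^k$ with
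$k<2\sigma$, and for the cubic equation in three dimensions with $k_j=2$ or $k_j=4$. It
is ill-posed for every trap (\ref{trap}) when $d=3$ and $\sigma\ge2$, or when $d\ge4$.

\section{Conclusion}

We have replaced the formal first-order treatment of the non-linear Schr\"odinger
equation in phase space by a non-perturbative one, for anharmonic traps. Under the
conditions (\ref{hyp}), the repulsive equation defines a unique amplitude and Wigner
function for all times and all states of finite energy. Perturbation theory converges,
with the error bound (\ref{series}). The shape of the trap determines the effective
dimension $D=d+2\kappa$, and the problem is ill-posed when $\sigma(D-2)>2$.

For $W=0$ and $k_j\ge4$, this settles one and two dimensions, except on the critical
line $\sigma\kappa=1$ in two dimensions. The three-dimensional result is not known to
be sharp. We have not decided the cubic equation for $1/6\le\kappa\le1/2$, which for
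equal exponents is the range $6\le k\le18$. The long-time estimate also uses the
separability of the leading part of $V$, so a leading term such as $|q|^k$ is not
covered.

\end{document}
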